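\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\DblCat}{\mathrm{DblCat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}\newcommand{\bE}{\mathbb E}\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}\newcommand{\bX}{\mathbb X}\newcommand{\bY}{\mathbb Y}
\newcommand{\HE}{\mathbb H E_{\mathrm{adj}}}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sfa}{\mathsf a}\newcommand{\sfb}{\mathsf b}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
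\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Fibrations and weak equivalences of double categories]{Fibrations and weak equivalences for weakly horizontally invariant double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all fibrations and all weak equivalences of the model structure for weakly horizontally invariant double categories. Weak equivalences are detected after adjoining companions $\omega$ times, which corrects the description in the literature. Fibrations are detected by a transfinite derived series, and the trivial cofibrations are generated by countable ones.

We show that these descriptions are optimal: no finite number of steps suffices for the first, no ordinal bounds the second, and there is no finitely presentable set of generators. The model structure is not right proper. Finally, we prove that neither fibrations nor weak equivalences between finite double categories can be recognized by an algorithm.
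\end{abstract}

\maketitle

\section{Introduction}

A model structure is determined by its trivial fibrations and its fibrant objects, but these two classes say little about how to recognize a fibration or a weak equivalence between arbitrary objects. This paper treats the recognition problem for a model structure on the category $\DblCat$ of double categories.

Call a double functor a \emph{canonical trivial fibration} if it is surjective on objects, full on both kinds of morphisms, and fully faithful on squares. The main theorem of Moser, Sarazola, and Verdugo in \cite{whi} provides a model structure with these trivial fibrations whose fibrant objects are the \emph{weakly horizontally invariant} double categories. We denote it by $\DblCat_{\mathrm{whi}}$. Its existence was also noticed by Campbell, whose \emph{gregarious} model structure \cite{Camp} has the same trivial fibrations and has all objects fibrant. More recently, the authors of \cite{whi} showed in \cite{equiv} that every cofibrantly generated model structure with the canonical trivial fibrations is a left Bousfield localization of the gregarious one, and constructed $\DblCat_{\mathrm{whi}}$ again by a different method.

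These works describe the fibrations only when the target is fibrant, and the lack of a general description is pointed out in \cite[\S4]{whi}. For the weak equivalences, a general description is stated in \cite[Theorem 3.20(ii)]{whi}.\footnote{Numbered references to \cite{whi} follow its arXiv version.} It uses the double category $\bA^{(1)}$ obtained by freely adjoining companions to the horizontal adjoint equivalences of $\bA$, and asserts that $F$ is a weak equivalence exactly when $F^{(1)}$ is a double biequivalence. We will see that this is false. New companions can identify old squares, and thereby create new equivalences.

We therefore repeat the construction, and write $\bA^\omega$ for the colimit of its iterates $\bA^{(k)}$. The \emph{derived series} of a double functor $F\colon\bA\to\bB$ is the tower of factorizations $\bA\xrightarrow{F_\alpha}\bB_\alpha\to\bB$, indexed by the ordinals, given by
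\[
\bB_0=\bB,\qquad \bB_{\alpha+1}=\bB_\alpha\times^h_{(\bB_\alpha)^\omega}\bA^\omega,\qquad \bB_\lambda=\lim_{\alpha<\lambda}\bB_\alpha ,
\]
where the homotopy pullback is the gregarious one.

\begin{theoremA}\label{A}
Let $F\colon\bA\to\bB$ be any double functor. In $\DblCat_{\mathrm{whi}}$ the following hold.
\begin{enumerate}
\item $F$ is a weak equivalence if and only if $F^\omega$ is a double biequivalence.
\item $F$ is a fibration if and only if it is a gregarious fibration and $F_\alpha$ is a gregarious equivalence for some ordinal $\alpha$.
\item The trivial cofibrations are generated by those between countable double categories.
\end{enumerate}
\end{theoremA}

We prove (ii) for every cofibrantly generated model structure with the canonical trivial fibrations; see Theorem~\ref{thm:fib}. One would prefer a finite list of lifting conditions, as for Lack's model structure on $2$-categories. The next result rules this out, and shows that each part of Theorem~\ref{A} is sharp.

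\begin{theoremA}\label{B}
In $\DblCat_{\mathrm{whi}}$ the following hold.
\begin{enumerate}
\item For every $n\geq1$, there is a weak equivalence $F$ between finite double categories such that $F^{(k)}$ is not faithful on squares for any $k<n$.
\item For every ordinal $\alpha$, there is a fibration $F$ such that $F_\alpha$ is not a gregarious equivalence.
\item The trivial cofibrations are not generated by double functors between finitely presentable double categories.
\item The model structure is not right proper.
\end{enumerate}
\end{theoremA}

Parts (ii)--(iv) also hold for the model structures for equipments and for transposable double categories; see Remark~\ref{rem:others}. They come from a family of double functors $P_G$, indexed by groups, such that $P_G$ is a weak equivalence exactly when $G$ is perfect, and a fibration exactly when the transfinite derived series of $G$ reaches the trivial group. A variant of this family excludes any effective criterion.

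\begin{theoremA}\label{C}
It is undecidable whether a double functor between finite double categories is a fibration in $\DblCat_{\mathrm{whi}}$. It is also undecidable whether it is a weak equivalence.
\end{theoremA}

We take the existence of the model structure from \cite{equiv}, and do not use the statements of \cite{whi} that our examples contradict. One step of the derived series is the pullback used by Bousfield and Friedlander \cite{BF} for right proper localizations; see also \cite{Barwick}. Its iteration goes back to Cassidy, H\'ebert, and Kelly \cite{CHK} in ordinary categories, where it produces a chain of subobjects, and is in the spirit of the long towers of Dror and Dwyer \cite{DD}. Our tower does not consist of subobjects, so its convergence needs a different argument. Theorem~\ref{A}(iii) is an instance of the usual cardinality argument of Bousfield and Smith \cite{Beke}. Our examples rely on arrangements of squares that cannot be composed, a phenomenon studied by Dawson and Par\'e \cite{DP}.

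\subsection*{Outline}
Section~\ref{sec:prelim} collects the background. Sections~\ref{sec:we} and~\ref{sec:fib} describe the weak equivalences and the fibrations, which proves Theorem~\ref{A}. In Section~\ref{sec:frames} we find squares that are identified by every double functor with fibrant target. We use them to prove Theorem~\ref{B} in Section~\ref{sec:sharp} and Theorem~\ref{C} in Section~\ref{sec:undec}.

\section{Double categorical preliminaries}\label{sec:prelim}

We write $\sigma\colon v\Rightarrow w$ for a square with left side $v$ and right side $w$. It has \emph{horizontal sides} $(a,b)$ if its top is $a$ and its bottom is $b$. The composite $\sigma|\tau$ has $\sigma$ on the left, and $\sigma/\tau$ has $\sigma$ on top. The vertical morphism $v\cdot w$ is $v$ followed by $w$. Horizontal identities are written $\id_x,\id_v$, and vertical identities $e_x,e_a$.

Let $\End(v)$ be the monoid, under $|$, of squares $v\Rightarrow v$ whose horizontal sides are identities. By the Eckmann--Hilton argument, $\End(e_x)$ is commutative and the two compositions agree on it.

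\subsection{Equivalence cells}
A \emph{horizontal equivalence} in $\bA$ is an equivalence in its horizontal $2$-category $\mathbf H\bA$.

\begin{defn}
A square $\sigma\colon v\Rightarrow w$ is an \textbf{equivalence cell}, or \emph{weakly horizontally invertible}, if it has a weak inverse. This is a square $\tau\colon w\Rightarrow v$ such that $\sigma|\tau$ and $\tau|\sigma$ are obtained from $\id_v$ and $\id_w$ by pasting invertible $2$-cells of $\mathbf H\bA$ on the top and on the bottom.

A double category is \textbf{weakly horizontally invariant} if, for every vertical morphism $w\colon y\to y'$ and all horizontal equivalences $a\colon x\to y$ and $a'\colon x'\to y'$, there is an equivalence cell $v\Rightarrow w$ with horizontal sides $(a,a')$.
\end{defn}

Equivalence cells are the equivalences of a $2$-category \cite[\S2]{whi}, so they satisfy $2$-out-of-$3$ for horizontal composition. They are closed under vertical composition, and include the invertible $2$-cells between horizontal equivalences; see \cite[Lemmas A.1.1 and A.2.1]{Moser}.

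\begin{lemma}\label{lem:cancel}
Let $\sigma\colon r\Rightarrow v$ be an equivalence cell with horizontal sides $(a,a')$. Then $\theta\mapsto\sigma|\theta$ is a bijection from the squares $v\Rightarrow w$ with horizontal sides $(b,b')$ to the squares $r\Rightarrow w$ with horizontal sides $(ba,b'a')$. The same holds for composition with $\sigma$ on the right. In particular, an equivalence cell whose horizontal sides are identities is horizontally invertible.
\end{lemma}

\begin{proof}
Let $\tau$ be a weak inverse. The operations $\sigma|\tau|-$ and $\tau|\sigma|-$ paste invertible $2$-cells on the top and bottom, so they are bijective for every boundary. Among the three consecutive maps $\sigma|-$, $\tau|-$, $\sigma|-$, both composites of two are therefore bijective. Hence all three maps are bijective. The other side is symmetric.
\end{proof}

\subsection{Model structures with the canonical trivial fibrations}
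Let $\bE$ be the double category with objects $0,1$ whose horizontal and vertical categories are each free on an arrow $0\to1$ and an arrow $1\to0$, and which has exactly one square on every boundary. Discarding its non-identity vertical morphisms gives $\HE$, the free double category on a horizontal adjoint equivalence. The latter is finitely presentable. We denote the inclusion by $J\colon\HE\to\bE$.

\begin{defn}
A double functor $F\colon\bA\to\bB$ is a \textbf{gregarious equivalence} if
\begin{enumerate}[label=(g\arabic*)]
\item for every object $y$ of $\bB$, some $\bE\to\bB$ sends $0$ into the image of $F$ and $1$ to $y$;
\item every horizontal morphism $Fx\to Fx'$ is isomorphic, in the horizontal $2$-category, to the image of a horizontal morphism $x\to x'$;
\item the same holds in the vertical direction;
\item $F$ is fully faithful on squares.
\end{enumerate}
It is a \textbf{double biequivalence} if it satisfies (g2), (g4), and
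\begin{enumerate}
\item[(db1)] every object of $\bB$ is horizontally equivalent to an object in the image;
\item[(db3)] every vertical morphism $v$ of $\bB$ admits an equivalence cell $v\Rightarrow Fw$.
\end{enumerate}
It is a \textbf{gregarious fibration} if it has the right lifting property with respect to $\{0\}\to\bE$ and to the inclusion of a morphism into the free invertible $2$-cell, both in the horizontal and in the vertical direction.
\end{defn}

\begin{theorem}[{\cite{Camp,equiv}}]\label{thm:known}
The gregarious equivalences and fibrations form a model structure with the canonical trivial fibrations, in which all objects are fibrant. Every cofibrantly generated model structure $\cM$ with these trivial fibrations is a left Bousfield localization of it. There is such an $\cM$, namely $\DblCat_{\mathrm{whi}}$, whose fibrant objects are the weakly horizontally invariant double categories.
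\end{theorem}

Thus gregarious equivalences are weak equivalences in $\cM$, and fibrations in $\cM$ are gregarious fibrations. Both converses hold between fibrant objects, and fibrancy is invariant under gregarious equivalence.

The cofibrations are generated by five double functors between finitely presentable cofibrant double categories. They adjoin an object, a morphism of either kind, or a square, or they identify two parallel squares. A double functor that is bijective on objects and on both kinds of morphisms is a cofibration, because trivial fibrations are fully faithful on squares. We also use four standard facts about $\cM$.

\begin{enumerate}[label=(M\arabic*)]
\item A cofibration with the left lifting property with respect to all fibrations between fibrant objects is trivial \cite[Lemma 7.14]{JT}.
\item Let $i$ be a cofibration between cofibrant objects, and let $p\colon\bX\to\bY$ be a fibration. A lifting problem $(c,d)\colon i\to p$ has a solution as soon as $c$ factors through $i$ in the homotopy category of $\cM/\bY$ \cite[Proposition A.2.3.1]{HTT}.
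\item A weak equivalence over $\bB$ between two fibrations is a gregarious equivalence. This is Ken Brown's lemma in $\cM/\bB$.
\item Sequential colimits preserve weak equivalences. Indeed, a levelwise weak equivalence factors as a projective trivial cofibration followed by a levelwise trivial fibration, and the colimit preserves both.
\end{enumerate}

\section{The weak equivalences}\label{sec:we}

In this section we construct a fibrant replacement in $\DblCat_{\mathrm{whi}}$ and prove Theorem~\ref{A}(i). The following lemma is essentially contained in \cite[\S\S3--4]{whi}; we include a direct proof.

\begin{lemma}\label{lem:J}
A double category $\bA$ is weakly horizontally invariant if and only if every double functor $K\colon\HE\to\bA$ extends along $J$.
\end{lemma}

\begin{proof}
Suppose that $\bA$ is weakly horizontally invariant. Choose horizontal morphisms $h_x\colon x\to0$ in $\HE$ for $x=0,1$. For each of the two generating vertical morphisms $w\colon x\to y$ of $\bE$, choose $Kw$ and an equivalence cell $\sigma_w\colon Kw\Rightarrow e_{K0}$ with horizontal sides $(Kh_x,Kh_y)$. Extend these choices to all $w$ by vertical composition, with $\sigma_{e_x}=e_{Kh_x}$.

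For $a\colon x\to x'$ horizontal, let $\kappa_a$ be the image of the unique $2$-cell from $h_{x'}a$ to $h_x$. Given a square $\theta\colon v\Rightarrow w$ of $\bE$ with horizontal sides $(a,b)$, Lemma~\ref{lem:cancel} provides a unique square $K\theta$ with
\[ K\theta\,|\,\sigma_w=\kappa_a/\sigma_v/\kappa_b^{-1}. \]
We have $\kappa_{a'a}=(e_{Ka}|\kappa_{a'})/\kappa_a$ and $\sigma_{v\cdot v'}=\sigma_v/\sigma_{v'}$. By uniqueness, this assignment therefore preserves compositions and identities. It agrees with $K$ on $\HE$ for the same reason.

Conversely, take $w\colon y\to y'$ and $a,a'$ as in the definition. Complete $a$ and $a'$ to adjoint equivalences and extend these along $J$. All squares of $\bE$ are equivalence cells, so we obtain equivalence cells $\sigma\colon r\Rightarrow e_y$ and $\sigma'\colon r'\Rightarrow e_{y'}$ with horizontal sides $(a,\id)$ and $(\id,a')$. Then $\sigma/\id_w/\sigma'$ is the required cell.
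\end{proof}

\begin{constr}
Let $\bA\to\bA^{(1)}$ be the pushout that attaches one copy of $J$ along every double functor $\HE\to\bA$. Put
\[ \bA^{(0)}=\bA,\qquad \bA^{(k+1)}=(\bA^{(k)})^{(1)},\qquad \bA^\omega=\colim_k\bA^{(k)}. \]
These constructions are functorial. They preserve filtered colimits and countability, since $\HE$ is finitely presentable.
\end{constr}

\begin{theorem}\label{thm:we}
In $\DblCat_{\mathrm{whi}}$, the double functor $\bA\to\bA^\omega$ is a trivial cofibration with fibrant target. A double functor $F$ is a weak equivalence if and only if $F^\omega$ is a double biequivalence.
\end{theorem}

\begin{proof}
Every $\HE\to\bA^\omega$ factors through a finite stage, so $\bA^\omega$ is fibrant by Lemma~\ref{lem:J}. The double functor $J$ is a cofibration: it adjoins two free vertical morphisms and then changes only squares.

By Lemma~\ref{lem:J}, a fibrant replacement of $\HE$ factors through $\bE$. The map from $\bE$ to the terminal double category is a trivial fibration. So in the homotopy category $\HE$ is a retract of a terminal object, and is itself terminal. Hence $J$ is a weak equivalence, which proves the first claim.

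It remains to see that gregarious equivalences and double biequivalences agree for $F\colon\bA\to\bB$ with $\bA,\bB$ fibrant. Conditions (g1) and (db1) are equivalent by Lemma~\ref{lem:J}. Assume that they hold, together with (g2) and (g4).

Suppose that (g3) holds, and let $v$ be a vertical morphism of $\bB$. By (db1) and fibrancy of $\bB$, there is an equivalence cell $v'\Rightarrow v$ such that the ends of $v'$ lie in the image of $F$. Applying (g3) to $v'$ gives (db3).

Suppose that (db3) holds, and let $v\colon Fx\to Fx'$ be vertical. Choose an equivalence cell $\sigma\colon v\Rightarrow Fw$. By (g2), we may assume that its horizontal sides are $(Fa,Fa')$, with $a,a'$ starting at $x,x'$. By (g2) and (g4), $a$ and $a'$ are equivalences. As $\bA$ is fibrant, there is an equivalence cell $\sigma'\colon r\Rightarrow w$ with horizontal sides $(a,a')$. By Lemma~\ref{lem:cancel}, we have $\sigma=\theta|F\sigma'$ for a square $\theta\colon v\Rightarrow Fr$ whose horizontal sides are identities. It is an equivalence cell by $2$-out-of-$3$, hence invertible. This gives (g3).
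\end{proof}

\section{The fibrations}\label{sec:fib}

Throughout this section, $\cM$ is any cofibrantly generated model structure on $\DblCat$ with the canonical trivial fibrations. Unqualified homotopical terms refer to $\cM$.

\subsection{The derived series}
Fix a fibrant replacement functor $\iota\colon\id\to R$. For $f\colon\bA\to\bB$, fix a functorial factorization of $Rf$ as
\[ R\bA\longrightarrow Z(f)\xrightarrow{\ q_f\ }R\bB, \]
a gregarious equivalence followed by a gregarious fibration. Then $Z(f)$ is fibrant and $q_f$ is a fibration. There is a natural morphism of arrows $f\to q_f$, and both of its components are weak equivalences.

We obtain $R$ and $Z$ from the small object argument. Hence there are an infinite regular cardinal $\mu$ and a cardinal $\kappa=\kappa^{<\mu}\geq\mu$ such that $R$ and $Z$ preserve $\mu$-filtered colimits and the property of having at most $\kappa$ squares. We call double categories with this property, and arrows between them, \emph{small}. For $\DblCat_{\mathrm{whi}}$ we take $R=(-)^\omega$ and $\mu=\kappa=\aleph_0$.

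\begin{defn}
The \textbf{derived series} $F_\alpha\colon\bA\to\bB_\alpha$ of $F\colon\bA\to\bB$ starts with $F_0=F$. At successors, put
\[ \bB_{\alpha+1}=\bB_\alpha\times_{R\bB_\alpha}Z(F_\alpha), \]
with $F_{\alpha+1}$ induced by $F_\alpha\to q_{F_\alpha}$. At limit ordinals, take the limit.
\end{defn}

For $\beta\geq\alpha$, the projection $\bB_\beta\to\bB_\alpha$ is a fibration, and it gives a morphism of arrows $F_\beta\to F_\alpha$.

\begin{theorem}\label{thm:fib}
Let $F\colon\bA\to\bB$ be a double functor.
\begin{enumerate}
\item For all sufficiently large $\alpha$, the double functor $F_\alpha$ is a weak equivalence.
\item $F$ is a fibration if and only if it is a gregarious fibration and some $F_\alpha$ is a gregarious equivalence.
\item The small trivial cofibrations generate all trivial cofibrations.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:we}, this gives Theorem~\ref{A}.

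\subsection{Null morphisms of arrows}
Call a morphism of arrows $f\to g$ \emph{null} if the composite $f\to g\to q_g$, seen as a lifting problem, has a solution. Precomposing a null morphism with any morphism gives a null morphism. Each $F_{\alpha+1}\to F_\alpha$ is null, as the projection $\bB_{\alpha+1}\to Z(F_\alpha)$ shows.

\begin{lemma}\label{lem:small}
Let $f\to F$ be a morphism of arrows with $f$ small.
\begin{enumerate}
\item If it is null, then it factors as $f\to g\to F$ with $g$ small and $f\to g$ null.
\item If $F$ is a weak equivalence, then it factors through a small weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The arrow $F$ is the $\kappa^+$-directed union of its small subarrows $g$, so $q_F=\colim q_g$. Small double categories are $\kappa^+$-presentable, and (i) follows.

In (ii), $q_F$ is a trivial fibration. For a small $g$, there are at most $\kappa$ lifting problems from generating cofibrations to $q_g$. They are all solved in $q_{g'}$ for some small $g'\supseteq g$. Start with the image of $f$, repeat this step $\mu$ times, and take the union $g$. Then $q_g$ is a trivial fibration, so $g$ is a weak equivalence.
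\end{proof}

\begin{lemma}\label{lem:telescope}
The colimit of a sequence $f_0\to f_1\to\cdots$ of null morphisms is a weak equivalence.
\end{lemma}

\begin{proof}
Write $f_n\colon\bC_n\to\bD_n$ and $q_n=q_{f_n}$. By (M4), it suffices to show that $\colim q_n$ is a trivial fibration. For this, we show that every lifting problem $(c,d)\colon i\to q_n$, with $i$ a generating cofibration, has a solution in $q_{n+1}$.

Let $s\colon\bD_n\to Z(f_{n+1})$ witness that $f_n\to f_{n+1}$ is null, and let $t\colon Z(f_n)\to Z(f_{n+1})$ be the induced map. In the homotopy category of $\cM/R\bD_{n+1}$, the maps $\bC_n\to Z(f_n)$ and $\iota\colon\bD_n\to R\bD_n$ are invertible. There we have $t=s\iota^{-1}q_n$, since the two sides agree on $\bC_n$. Thus $tc=s\iota^{-1}di$, and (M2) applies.
\end{proof}

\begin{prop}\label{prop:step}
For every $\alpha$ there is $\beta>\alpha$ with the following property: for every small $f$ and every $f\to F_\beta$, the composite $f\to F_\alpha$ factors through a weak equivalence.
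\end{prop}

\begin{proof}
Up to isomorphism, the morphisms $f\to F_\alpha$ with $f$ small form a set. For $\beta\geq\alpha$, let $\cP_\beta$ be the subset of those that factor through $F_\beta\to F_\alpha$. These subsets decrease, so $\cP_\beta=\cP_{\beta+1}$ for some $\beta>\alpha$.

Let $f_0\to F_\alpha$ lie in $\cP_\beta$. It lifts to $F_{\beta+1}$, and the resulting morphism $f_0\to F_\beta$ is null. By Lemma~\ref{lem:small}(i), the latter factors as $f_0\to f_1\to F_\beta$ with $f_1$ small and $f_0\to f_1$ null. Now $f_1\to F_\alpha$ again lies in $\cP_\beta$. Repeating the argument gives a sequence of null morphisms over $F_\alpha$. Its colimit is a weak equivalence by Lemma~\ref{lem:telescope}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fib}}
We begin with (i). Put $\alpha_0=0$, obtain $\alpha_{n+1}$ from $\alpha_n$ by Proposition~\ref{prop:step}, and let $\lambda=\sup_n\alpha_n$. Choose factorizations
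\[ \bA\xrightarrow{\ \sim\ }\bA_n\xrightarrow{\ p_n\ }\bB_{\alpha_n} \]
of $F_{\alpha_n}$ inductively, so that $p_0$ and the maps $\bA_{n+1}\to\bA_n\times_{\bB_{\alpha_n}}\bB_{\alpha_{n+1}}$ are fibrations. Then each $p_n$ is a fibration and each $\bA_{n+1}\to\bA_n$ is a trivial fibration. So $\bA\to\lim\bA_n$ is a weak equivalence. We will show that $p=\lim p_n\colon\lim\bA_n\to\bB_\lambda$ is a trivial fibration.

\smallskip
\emph{Claim. Let $i\colon\bC\to\bD$ be a cofibration between small cofibrant objects. Every lifting problem $(c,d)\colon i\to p_{n+1}$ has a solution in $p_n$.}
\smallskip

Apply Lemma~\ref{lem:small}(ii) to the morphism from $\emptyset\to\bC$ to $\bA\to\bA_{n+1}$. We obtain a small weak equivalence $k\colon\bC_0\to\bC_1$ mapping to $\bA\to\bA_{n+1}$, with $c$ factoring through $\bC_1$. The small arrow $f\colon\bC_0\to\bC_1\sqcup_\bC\bD$ then maps to $F_{\alpha_{n+1}}$. Hence $f\to F_{\alpha_n}$ factors through a weak equivalence.

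Invert this weak equivalence in the homotopy category of $\cM/\bB_{\alpha_n}$. This gives a morphism $\bC_1\sqcup_\bC\bD\to\bA_n$ whose restriction to $\bC_0$ is the given one. Since $k$ is invertible there, its restriction to $\bC_1$ is also the given one. So $\bC\to\bA_n$ factors through $i$ in this homotopy category, and (M2) proves the claim.

Now take a lifting problem from a generating cofibration $i\colon\bC\to\bD$ to $p$. Let $S_n$ be its set of solutions in $p_n$, which is non-empty by the claim. Factor $\bD\sqcup_\bC\bD\to\bD$ as a cofibration $j$ into a small object $\mathrm{Cyl}$, followed by a trivial fibration. Homotopy through $\mathrm{Cyl}$, under $\bC$ and over $\bB_{\alpha_n}$, is an equivalence relation on $S_n$. The claim for $j$ shows that the image of $S_{n+1}$ lies in a single class $K_n\subseteq S_n$.

The map $K_{n+1}\to K_n$ is surjective. Indeed, given $s\in K_n$ and $t\in K_{n+1}$, choose a homotopy from the image of $t$ to $s$. Lift it, starting at $t$, along the fibration $\bA_{n+1}\to\bA_n\times_{\bB_{\alpha_n}}\bB_{\alpha_{n+1}}$. Its other end lies in $K_{n+1}$ and maps to $s$. Thus $\lim K_n$ is non-empty, and the lifting problem has a solution.

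We conclude that $F_\lambda$ is a weak equivalence. Whenever $F_\alpha$ is a weak equivalence, $q_{F_\alpha}$ and its pullback $\bB_{\alpha+1}\to\bB_\alpha$ are trivial fibrations. By induction, $\bB_\beta\to\bB_\lambda$ is a trivial fibration for all $\beta\geq\lambda$, which proves (i).

For (ii), if $F$ is a fibration, then $F_\lambda$ is a gregarious equivalence by (M3). Conversely, suppose that $F$ is a gregarious fibration and $F_\alpha$ is a gregarious equivalence. Factor $F_\alpha$ as a gregarious trivial cofibration followed by a trivial fibration $\bA'\to\bB_\alpha$. By the retract argument, $F$ is a retract of the fibration $\bA'\to\bB_\alpha\to\bB$.

For (iii), consider a morphism from a generating cofibration $\bC\to\bD$ to a weak equivalence. By Lemma~\ref{lem:small}(ii), it factors through a small weak equivalence $\bC_0\to\bC_1$. Factor $\bC_0\sqcup_\bC\bD\to\bC_1$ as a small cofibration followed by a trivial fibration. This shows that the morphism factors through a small trivial cofibration. Hence a weak equivalence with the right lifting property with respect to small trivial cofibrations is a trivial fibration. The small object argument and the retract argument now give (iii). \qed

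\section{Squares identified by fibrant replacement}\label{sec:frames}

From now on we work in $\DblCat_{\mathrm{whi}}$. In a fibrant double category, vertical morphisms can be moved along horizontal equivalences until they become composable. We use this to force equations between squares.

A \emph{partial magma} is a set $M$ with an element $1$ and a partially defined product such that $1m=m1=m$ for all $m$. Let $\Gamma(M)$ be the monoid generated by $M$, with unit $1$, subject to the products that are defined.

Let $V(M)$ be the disjoint union of copies of the category $\{0\to1\to2\}$, one for each defined product $mn$. In that copy, \emph{label} the arrows $0\to1$, $1\to2$, and $0\to2$ by $m$, $n$, and $mn$, and label identities by $1$. Every element of $M$ occurs as a label, and the label of a composite is the product of the labels.

\begin{defn}
An \textbf{$M$-frame} is a double category with vertical category $V(M)$ such that
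\begin{enumerate}
\item there is a horizontal morphism from any object to any other;
\item a boundary has exactly one square if its vertical sides have the same label, and no square otherwise.
\end{enumerate}
The \emph{label} of a square is that of its vertical sides. We write $\bD(M)$ for the $M$-frame with exactly one horizontal morphism from any object to any other.
\end{defn}

In a frame, all horizontal morphisms are equivalences and all squares are equivalence cells.

\begin{prop}\label{prop:frame}
Let $\Phi$ be a double functor from an $M$-frame to a fibrant double category $\bW$. Let $v\colon x\to y$ be a vertical morphism whose label is trivial in $\Gamma(M)$. Then
\[ \End(e_{\Phi x})\to\End(\Phi v),\qquad s\mapsto s/\id_{\Phi v}, \]
is an isomorphism of monoids. In particular, $\End(\Phi v)$ is commutative.
\end{prop}

\begin{proof}
Fix an object $o$ and horizontal morphisms $h_z\colon o\to z$ for all $z$. Let $N$ be the monoid of isomorphism classes of endomorphisms of $\Phi o$ in the vertical $2$-category of $\bW$. For a vertical morphism $w\colon z\to z'$ of the frame, consider those $r$ that admit an equivalence cell $\sigma\colon r\Rightarrow\Phi w$ with horizontal sides $(\Phi h_z,\Phi h_{z'})$. Such an $r$ exists by fibrancy. By Lemma~\ref{lem:cancel} and $2$-out-of-$3$, they form a single class $[w]\in N$.

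Vertical pasting gives $[w\cdot w']=[w][w']$, and $[e_z]$ is the unit. Suppose that $w$ and $w'$ have the same label, and choose a square $\rho\colon w\Rightarrow w'$. Pasting $\sigma|\Phi\rho$ with the images of the unique $2$-cells between parallel horizontal morphisms shows that $[w]=[w']$. We have thus defined a homomorphism $\Gamma(M)\to N$. Consequently $[v]$ is the unit, and there is an equivalence cell $\sigma\colon e_{\Phi o}\Rightarrow\Phi v$ with top $a=\Phi h_x$.

By Lemma~\ref{lem:cancel}, the equation $t|e_a=e_a|s$ defines a bijection between the elements $t\in\End(e_{\Phi o})$ and $s\in\End(e_{\Phi x})$. Likewise, $t|\sigma=\sigma|\theta$ defines a bijection between the elements $t$ and $\theta\in\End(\Phi v)$. If $t$ corresponds to $s$, then interchange gives
\[ \sigma|(s/\id_{\Phi v})=(e_a|s)/\sigma=(t|e_a)/\sigma=t|\sigma . \]
So the map in the statement is a composite of two bijections. It is a homomorphism by interchange.
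\end{proof}

The next two lemmas supply our trivial cofibrations and our fibrations.

\begin{lemma}\label{lem:quotient}
Let $F\colon\bA\to\bB$ be bijective on objects and on both kinds of morphisms, and surjective on squares. Suppose that any two squares identified by $F$ are identified by every double functor from $\bA$ to a fibrant double category. Then $F$ is a trivial cofibration.
\end{lemma}

\begin{proof}
The double functor $F$ is a cofibration and an epimorphism, and every map from $\bA$ to a fibrant object factors through it. So it has the left lifting property with respect to every map between fibrant objects. Apply (M1).
\end{proof}

For a strict monoidal category $\cZ$, let $\bV\cZ$ be the double category with one object and one horizontal morphism whose vertical morphisms and squares are the objects and morphisms of $\cZ$. It is fibrant, since its only horizontal morphism is the identity.

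\begin{lemma}\label{lem:test}
If every isomorphism of $\cZ$ is an identity, then every double functor $\bV\cZ'\to\bV\cZ$ is a fibration.
\end{lemma}

\begin{proof}
In $\bV\cZ$, the invertible $2$-cells of both directions are identities. By Lemma~\ref{lem:cancel}, so are the equivalence cells, and hence every $\bE\to\bV\cZ$ is constant. All the lifting problems that define gregarious fibrations are therefore solved by identities. A gregarious fibration between fibrant objects is a fibration.
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{sec:sharp}

A partial magma is \emph{marked} if it has a chosen element $u\neq1$ such that $um$ and $mu$ are defined only for $m=1$. Then a composite of squares has label $u$ whenever one of its factors does. Our basic example is $M_0=\{1,m_1,m_2,m_3,p,q,u\}$, whose products not involving $1$ as a factor are
\[ m_1m_2=p,\qquad m_2m_3=q,\qquad pm_3=u,\qquad m_1q=1 . \]
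Associativity gives $u=1$ in $\Gamma(M_0)$.

\subsection{Double categories from groups}
For a group $G$, let $G^+=G\sqcup\{*\}$ be the monoid obtained by adjoining a new unit $*$. It has no other invertible element.

\begin{constr}\label{con:X}
Let $M$ be marked. The double category $\bX(G)=\bX(M,G)$ has the objects and morphisms of $\bD(M)$. Its squares are the squares of $\bD(M)$ together with a \emph{decoration} in $G^+$, which must be $*$ unless the label is $u$. Both compositions multiply decorations. In a $2\times2$ grid at most one row has label $u$, so the interchange law holds.

The construction is functorial in $G$. We write $P_G\colon\bX(1)\to\bX(G)$ for the inclusion induced by the trivial subgroup. It is a cofibration, being bijective on objects and morphisms.
\end{constr}

We write $G^{(\alpha)}$ for the transfinite derived series of $G$, with intersections at limit ordinals.

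\begin{prop}\label{prop:groups}
Suppose that $u=1$ in $\Gamma(M)$.
\begin{enumerate}
\item Every double functor from $\bX(G)$ to a fibrant object factors through $\bX(G^\ab)$, and $\bX(G)\to\bX(G^\ab)$ is a trivial cofibration.
\item The inclusion $\bX([G,G])\to\bX(G)$ is a fibration.
\item $P_G$ is a weak equivalence if and only if $G$ is perfect.
\item $P_G$ is a fibration if and only if $G^{(\alpha)}=1$ for some $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\Phi$ be such a double functor. The squares decorated by $*$ form the frame $\bD(M)$. So $\End(\Phi v)$ is commutative for each $v$ with label $u$, by Proposition~\ref{prop:frame}. Hence $\Phi$ maps $\End(v)=G^+$ through $(G^\ab)^+$. Every square with label $u$ is the horizontal composite of an element of some $\End(v)$ and a square decorated by $*$. This gives the factorization, and Lemma~\ref{lem:quotient} applies.

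(ii) View $(G^\ab)^+$ as a monoidal category with one object. Decorations define a double functor $\bX(G)\to\bV((G^\ab)^+)$. The inclusion in question is the pullback along it of $\bV(1^+)\to\bV((G^\ab)^+)$, which is a fibration by Lemma~\ref{lem:test}.

(iii) If $G$ is perfect, then $P_G$ is a section of the weak equivalence in (i). Conversely, if $P_G$ is a trivial cofibration, then it lifts against the fibration in (ii). That fibration is then surjective, so $G=[G,G]$.

(iv) If $G^{(\alpha)}=1$, then $P_G$ is the composite of a transfinite tower of the fibrations in (ii). Otherwise the series stabilizes at a non-trivial perfect subgroup $H$. The trivial cofibration $P_H$ does not lift against $P_G$, because $\bX(H)$ is not contained in $\bX(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
Take $M=M_0$. By a theorem of Mal'cev \cite{Malcev}, there is a group $G$ whose derived series reaches $1$ but has $G^{(\alpha)}\neq1$. Then $F=P_G$ is a fibration. Let $F_\beta\colon\bX(1)\to\bB_\beta$ be its derived series.

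We construct double functors $L_\beta\colon\bX(G^{(\beta)})\to\bB_\beta$ that extend $F_\beta$ and are compatible with the projections. Let $L_0$ be the identity, and at limit ordinals use the universal property. Given $L_\beta$, put $H=G^{(\beta)}$, and let $\rho\colon\bX([H,H])\to\bX(1)$ be induced by the trivial homomorphism. By Proposition~\ref{prop:groups}(i), the composite $\iota L_\beta$ factors through $\bX(H^\ab)$. Its restriction to $\bX([H,H])$ is therefore $\iota F_\beta\rho$. So the restriction of $L_\beta$ and the composite
\[ \bX([H,H])\xrightarrow{\ \rho\ }\bX(1)\longrightarrow Z(F_\beta) \]
together define $L_{\beta+1}$.

Let $\theta$ be a square decorated by a non-trivial element of $G^{(\alpha)}$. Its boundary lies in $\bX(1)$. If $F_\alpha$ were full on squares, then $L_\alpha\theta$ would lie in the image of $F_\alpha$. Projecting to $\bX(G)$ would give $\theta\in\bX(1)$, a contradiction.
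\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(iii)]
We use a familiar locally free perfect group; compare \cite{BC}. Let $G_n$ be free of rank $2^n$. Embed $G_n$ in $G_{n+1}$ by sending each generator to the commutator of its own pair of generators. The union $G$ is perfect and non-trivial, so $P_G$ is not a fibration.

However, $P_G$ has the right lifting property with respect to every trivial cofibration with finitely presentable target. Indeed, this target maps into some $\bX(G_n)$. Free groups are residually solvable, so $P_{G_n}$ is a fibration by Proposition~\ref{prop:groups}(iv), and it provides the lift.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(iv)]
The sign homomorphism gives a weak equivalence $\bX(S_3)\to\bX(C_2)$. Its pullback along the fibration $P_{C_2}$ is $\bX(C_3)\to\bX(1)$. This is not a weak equivalence, since its section $P_{C_3}$ is not one.
\end{proof}

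\begin{rem}\label{rem:others}
These three proofs use only two properties of the fibrant objects: they are weakly horizontally invariant, and they include $\bV(Q^+)$ for every abelian group $Q$. So they apply to every cofibrantly generated model structure with the canonical trivial fibrations and these two properties. As $\bV(Q^+)$ has only identity morphisms, this covers, up to transposition, the model structures for equipments \cite{Verdugo,equiv}, for transposable double categories, and for their variants with adjoints \cite{equiv}.
\end{rem}

\subsection{The number of iterations}
We now chain copies of $M_0$, so that each copy has an effect only after the previous one has had its own. Put $\bD=\bD(M_0)$. Let $\bD^+$ be the $M_0$-frame whose horizontal category has exactly one non-identity morphism $x\to y$ for all objects $x,y$, with these morphisms closed under composition. Call a square of $\bD^+$ \emph{defective} if exactly one of its horizontal sides is an identity. Identity squares are not defective, and neither are composites of non-defective squares.

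\begin{constr}
The finite double category $\bY_n$ has the objects and morphisms of $\bD\times(\bD^+)^n$. A square consists of a square $(\beta_0,\dots,\beta_n)$ of this product and elements $s_1,\dots,s_n\in\{0,1\}$ such that
\begin{itemize}
\item $s_k=0$ if $\beta_{k-1}$ has label $u$;
\item $s_k=1$ if $\beta_{k-1}$ does not have label $u$ and $\beta_k$ is defective.
\end{itemize}
In a composite, we set $s_k=0$ if the component of index $k-1$ of the composite has label $u$. Otherwise $s_k$ is the maximum of its values on the factors. Since label $u$ passes from factors to composites, the same rule computes every iterated composite. Hence associativity and interchange hold. Identity squares have all $s_k=0$.
\end{constr}

Let $z_k(x)\in\End(e_x)$ be the square with $s_k=1$ and $s_j=0$ for $j\neq k$. Suppose that two squares $\theta,\theta'$ differ only in that $s_k(\theta)=0$ and $s_k(\theta')=1$, and let $a\colon x\to y$ be their top. Then
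\begin{equation}\label{eq:z}
\theta'=(z_k(x)|e_a)/\theta .
\end{equation}

\begin{lemma}\label{lem:dies}
Every double functor $\Phi$ from $\bY_n$ to a fibrant object sends all the squares $z_k(x)$ to identities.
\end{lemma}

\begin{proof}
We use induction on $k$. Fix $x=(x_0,\dots,x_n)$. Let $\mathbb S$ be the double subcategory in which, for all $j\neq k-1$, the component of index $j$ is constant at $x_j$ and $s_j=0$. If $k=1$, then $\mathbb S\cong\bD$. If $k>1$, then $\mathbb S\to\bD^+$ is bijective on objects and morphisms, and surjective on squares. In this case $\Phi|_{\mathbb S}$ factors through $\bD^+$, by \eqref{eq:z} and the induction hypothesis. In both cases $\Phi|_{\mathbb S}$ factors through a frame.

Choose $v\colon y\to y'$ in $\mathbb S$ with label $u$. The composition rule gives $z_k(y)/\id_v=\id_v$. So $\Phi z_k(y)$ is an identity, by Proposition~\ref{prop:frame}. Now choose a horizontal morphism $a\colon x\to y$ in $\mathbb S$. Then $\Phi a$ is an equivalence, and $z_k(x)|e_a=e_a|z_k(y)$. By Lemma~\ref{lem:cancel}, $\Phi z_k(x)$ is an identity too.
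\end{proof}

\begin{lemma}\label{lem:survives}
For $k<n$, the image of $z_n(x)$ in $\bY_n^{(k)}$ is not an identity.
\end{lemma}

\begin{proof}
For $m\geq1$, define $\pi\colon\bY_m\to\bY_{m-1}$ by forgetting the component of index $0$ and the value $s_1$, and applying $\bD^+\to\bD$ to the component of index $1$.

An invertible $2$-cell of $\mathbf H\bY_m$ has all $s_j=0$, so none of its components is defective. It follows that the components of positive index of a horizontal equivalence are identities. Hence $\pi$ makes every double functor $\HE\to\bY_m$ constant.

Constant double functors extend along $J$. So for any double functor $\bA\to\bY_m$, its composite with $\pi$ extends to $\bA^{(1)}$. By induction, $\pi^k$ extends to a double functor $\bY_n^{(k)}\to\bY_{n-k}$. This sends $z_n(x)$ to $z_{n-k}(\pi^kx)$, which is not an identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
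Let $F$ be the quotient map of $\bY_n$ that forgets $s_n$. It is a weak equivalence by \eqref{eq:z} and Lemmas~\ref{lem:dies} and~\ref{lem:quotient}. For $k<n$, the double functor $F^{(k)}$ identifies $z_n(x)$ with an identity square, and these two squares are distinct by Lemma~\ref{lem:survives}.
\end{proof}

\begin{rem}
For $n=2$ we obtain a weak equivalence $F$ such that $F^{(1)}$ is not a double biequivalence. Also, $\bY_2^{(1)}$ is not fibrant, by Lemmas~\ref{lem:dies} and~\ref{lem:survives}. Finally, $\bA\to\bA^{(1)}$ is not always faithful on squares, since $\bY_1\to\bY_1^\omega$ is not. These facts contradict Theorem 3.20(ii), Proposition 3.15, and Remark 3.13 of \cite{whi}, respectively. That paper writes $\bA^{\mathrm{whi}}$ for $\bA^{(1)}$ and uses $\mathbb H^\simeq E_{\mathrm{adj}}$ as the target of $J$. The proof of Lemma~\ref{lem:survives} does not depend on the choice of this target.
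\end{rem}

\section{Undecidability}\label{sec:undec}

We prove Theorem~\ref{C} by applying Construction~\ref{con:X} to partial magmas in which it is undecidable whether the marked element becomes trivial.

By the Novikov--Boone theorem \cite{Boone}, there is a finitely presented group $\Gamma$ with unsolvable word problem. Present it as a monoid, on a finite alphabet $S$, by finitely many relations $r=1$. We may assume that all relators have length at least $2$ and that none is a proper prefix of another. To arrange this, repeatedly replace a relator $rt$ by $t$ when $r$ is another relator, delete letters that are relators, and discard empty relators.

Let $\sfa,\sfb$ be new letters, and let $w$ be a non-empty word in $S$. Let $M_w$ consist of the empty word $1$, all the letters, the proper prefixes of relators, and the prefixes of $u=\sfa w\sfb$. Besides the products with $1$, define the product of a non-empty $p\in M_w$ with a letter $s$ in two cases:
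\begin{itemize}
\item it is $ps$ if $ps\in M_w$;
\item it is $1$ if $ps$ is a relator or is $\sfa\sfb$.
\end{itemize}
The two cases are exclusive. So $M_w$ is a finite partial magma, marked by $u$ and computable from $w$. Its monoid is the free product
\[ \Gamma'=\Gamma(M_w)=\Gamma*\langle\sfa,\sfb\mid\sfa\sfb=1\rangle . \]
Let $P_w\colon\bX(M_w,1)\to\bX(M_w,A_5)$ be the inclusion, where $A_5$ is the alternating group. Theorem~\ref{C} follows from the next result.

\begin{prop}
If $w=1$ in $\Gamma$, then $P_w$ is a weak equivalence and not a fibration. If $w\neq1$ in $\Gamma$, then $P_w$ is a fibration and not a weak equivalence.
\end{prop}

\begin{proof}
Since $P_w$ is not full on squares, it is never both a fibration and a weak equivalence. If $w=1$, then $u=1$ in $\Gamma'$. As $A_5$ is perfect, Proposition~\ref{prop:groups}(iii) applies.

Suppose that $w\neq1$. Every element of $\Gamma'$ has a unique normal form. This is a word in $\sfa$, $\sfb$, and the non-trivial elements of $\Gamma$, with no two adjacent elements of $\Gamma$ and no subword $\sfa\sfb$. The normal form of $u$ has three letters, and that of $\gamma_1u\gamma_2$ is the concatenation of those of $\gamma_1$, $u$, and $\gamma_2$. Put
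\[ O(\gamma)=\{(\gamma_1,\gamma_2)\in\Gamma'\times\Gamma'\mid\gamma_1u\gamma_2=\gamma\}. \]
Either entry of a pair in $O(\gamma)$ determines the other. Moreover, $O(1)$ is empty and $O(u)$ is a point.

Consider the maps from $O(\gamma)$ and $O(\gamma')$ to $O(\gamma\gamma')$ given by
\[ (\gamma_1,\gamma_2)\mapsto(\gamma_1,\gamma_2\gamma'),\qquad(\gamma_1',\gamma_2')\mapsto(\gamma\gamma_1',\gamma_2'). \]
Each preserves one entry, so each is injective. Their images are disjoint, since $\gamma_1=\gamma\gamma_1'=\gamma_1u\gamma_2\gamma_1'$ is excluded by comparing lengths. They are also compatible with triple products.

For a group $G$, we can therefore define a strict monoidal category $\cZ(G)$ as follows. Its monoid of objects is $\Gamma'$, and all its morphisms are endomorphisms. The endomorphisms of $\gamma$ are the functions $O(\gamma)\to G^+$, composed pointwise. The tensor product of two functions agrees with them on the two images above, and has value $*$ elsewhere. Every isomorphism of $\cZ(G)$ is an identity, so $\bV\cZ(1)\to\bV\cZ(A_5)$ is a fibration by Lemma~\ref{lem:test}.

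Define a double functor $\bX(M_w,A_5)\to\bV\cZ(A_5)$ as follows. A vertical morphism goes to the class of its label. A square with label $u$ goes to its decoration, seen as an endomorphism of $u$. Every other square goes to an identity. The pullback of $\bV\cZ(1)\to\bV\cZ(A_5)$ along this double functor is $P_w$, which is therefore a fibration.
\end{proof}

\end{document}
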